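\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\tp}{^{\mathsf T}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Stabilisation of periodic orbits near homoclinic orbits and cycles using exponentially weak time-delayed feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Periodic orbits close to a homoclinic orbit have long period, and their Floquet multipliers can grow exponentially with the period. We prove that they can nevertheless be stabilised by Pyragas feedback with a constant, exponentially small gain. For a saddle with one unstable direction, feedback with $m$ delays succeeds whenever a Melnikov integral is non-zero and the saddle index exceeds $1/(m+1)$. Under non-degeneracy conditions we determine asymptotically all bounded stabilising gains, and show that this threshold is sharp for a real leading eigenvalue. If the whole gain matrix can be chosen, one delay is enough for such a homoclinic orbit in $\R^n$ once the index exceeds $1/(n+2)$. The analysis also covers symmetric cycles, and gives a rigorous stabilisation result at the resonant bifurcation of the Guckenheimer--Holmes cycle.
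\end{abstract}

\section{Introduction}

Time-delayed feedback, introduced by Pyragas~\cite{Pyr92}, is a way of making an unstable periodic orbit attracting without moving it. A term $K(x(t-T)-x(t))$ is added to the equations, where $T$ is the period of the orbit and $K$ is a gain matrix. Variants of the method use several delays~\cite{SSG94,AP04}, or a spatio-temporal symmetry of the orbit~\cite{FFHS10,dW22}.

Most of what has been proved for constant gains concerns mild instabilities. Fiedler \textit{et al.}~\cite{Fie07} stabilised the orbits born in a subcritical Hopf bifurcation, and Brown \textit{et al.}~\cite{BPS11} extended this to higher dimensions. Hooton and Amann~\cite{HA12} found a necessary condition on $K$. Pyragas and Novi\v{c}enko~\cite{PN13} developed this into a design procedure, the outcome of which has to be checked separately. Away from bifurcations, de Wolff~\cite{dW22} proved that a scalar gain stabilises a symmetric orbit whose unstable (twisted) multipliers lie in $(-\e^2,-1)$. Restrictions on the size of the multiplier are familiar from~\cite{Just99}. The theorem of Sieber~\cite{Sie16} has no such restriction, but uses extended feedback with a time-periodic, nearly impulsive gain.

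The behaviour of the method for large $T$ was taken up by Postlethwaite~\cite{Pos08}, whose paper is our starting point. It considers the orbits created in a resonant bifurcation of the Guckenheimer--Holmes cycle~\cite{GH88}, and a nonlinear feedback adapted to logarithmic coordinates. A formal reduction to a map, supported by numerical computations, indicates that orbits of arbitrarily long period can be stabilised with gains which are algebraically small in $1/T$. Two problems are left open there: cycles in higher dimensions, and the homoclinic bifurcation. The second is of a different nature. At a resonance the unstable multiplier tends to $1$, whereas near a homoclinic orbit it typically grows exponentially with $T$.

In this paper we treat homoclinic orbits and symmetric homoclinic cycles together, in any dimension, for saddles with one unstable direction. Our feedback is linear in the original coordinates. Let $\delta$ be the saddle index, that is, the ratio of the weakest contraction rate at the saddle to the expansion rate. We prove the following.
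\begin{enumerate}
\item Feedback with $m$ delays, acting through a given matrix with non-zero Melnikov integral, stabilises all orbits of sufficiently long period if $\delta>1/(m+1)$ (Theorem~\ref{thm:main}). The gains are exponentially small. One can place $m$ multipliers at will, and the other non-trivial multipliers tend to zero. In particular, the original Pyragas feedback stabilises orbits with arbitrarily large multipliers.
\item Under non-degeneracy conditions there are asymptotically no other bounded stabilising gains. For a real leading eigenvalue there are none at all if $\delta<1/(m+1)$ (Theorem~\ref{thm:sharp}).
\item If all entries of $K$ can be chosen, the original Pyragas feedback succeeds near a non-degenerate homoclinic orbit in $\R^n$ for $\delta>1/(n+2)$ (Theorem~\ref{thm:matrix}).
\item At a resonant bifurcation one delay is enough for every $\delta$ (Theorem~\ref{thm:res}). For the Guckenheimer--Holmes cycle we verify the hypotheses and find the limiting stability boundaries explicitly (Corollary~\ref{cor:GH}).
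\end{enumerate}

Several of our tools are borrowed. The reduction of the Floquet problem to a family of ODEs is standard (see~\cite{HVL93,HA12,Sie16}, and~\cite{dW22} for the symmetric case). We compare that family with an Evans function along the connecting orbit. This idea is due to Gardner~\cite{Gar97} and Sandstede and Scheel~\cite{SS01}, who used it for wave trains of large wavelength, and the leading terms of our function $W$ below correspond to the expansion of the critical spectrum in~\cite{SS01}. Here the Taylor coefficients of $W$, to all orders, serve as the gains.

The plan of the paper is as follows. Section~\ref{sec:rev} recalls what we need about homoclinic cycles. In section~\ref{sec:feed} we add the feedback, reduce the stability problem to a polynomial, and prove that stabilisation is possible. Section~\ref{sec:lim} determines the limits of the method. Examples are given in section~\ref{sec:ex}, and section~\ref{sec:disc} lists some remaining questions.

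\section{Review of homoclinic cycles}
\label{sec:rev}

The facts quoted in this section can be found in the survey~\cite{HS10}.

\subsection{Preliminary definitions}

We study a smooth system
\begin{equation}\label{eq:ode}
\dot x=f(x,\nu),\qquad x\in\R^n,
\end{equation}
such that $f(\gamma x,\nu)=\gamma f(x,\nu)$ for an orthogonal matrix $\gamma$ with $\gamma^N=I$. Systems without symmetry are included by taking $\gamma=I$ and $N=1$. At $\nu=0$, let $\xi$ be an equilibrium and $q(t)$ a non-constant solution with
\[
q(t)\to\xi\quad(t\to-\infty),\qquad q(t)\to\gamma\xi\quad(t\to+\infty).
\]
The images of $q$ under the powers of $\gamma$ form a \emph{homoclinic cycle}, which may or may not be robust. For $\gamma=I$ it is a homoclinic orbit.

Throughout the paper we assume that $A=Df(\xi,0)$ has a simple eigenvalue $\lambda_u>0$, and that the largest real part among its other eigenvalues is $-\lambda_s<0$. These other eigenvalues may be complex, and include any radial and transverse ones. The \emph{saddle index} is
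\[
\delta=\lambda_s/\lambda_u .
\]

Up to scalar multiples, $\dot q$ is the only solution of $\dot y=Df(q(t),0)y$ which is bounded as $t\to-\infty$. Likewise the adjoint equation $\dot\psi=-Df(q(t),0)\tp\psi$ has just one non-zero solution $\psi$ which is bounded as $t\to+\infty$. It is orthogonal to $\dot q$, and both $\dot q$ and $\psi$ decay exponentially in both directions. For a real matrix $B$ we define the Melnikov integral
\begin{equation}\label{eq:M}
M(B)=\int_{-\infty}^{\infty}\psi(t)\tp B\,\dot q(t)\,\d t .
\end{equation}
It is linear in $B$, and $M(I)=0$. The next definition is not needed until section~\ref{sec:lim}.

\begin{defn}
The cycle is \emph{regular} if $-\lambda_s$ is a simple eigenvalue of $A$, no other eigenvalue has the same real part, and the exponential decay rates of $\dot q(t)$ as $t\to+\infty$ and of $\psi(t)$ as $t\to-\infty$ are both exactly $\lambda_s$. We then write $v$ and $\ell$ for right and left eigenvectors for $-\lambda_s$, with $\ell\tp v=1$.
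\end{defn}

The conditions on the decay rates exclude orbit flips and inclination flips.

\subsection{Long-period periodic orbits}

\begin{defn}
A \emph{long-period family} is a sequence of solutions $x^\star$ of~\eqref{eq:ode}, at parameter values $\nu\to0$, together with times $\tau\to\infty$, such that
\[
x^\star(t+\tau)=\gamma x^\star(t),\qquad \sup_{|t|\le\tau/2}|x^\star(t)-q(t)|\to0 .
\]
\end{defn}

Each member has period $T=N\tau$. Such families are created in homoclinic bifurcations, of saddles and of saddle-foci, and in resonant bifurcations of robust cycles~\cite{SC92,DH09}. For a regular cycle with $\delta<1$, perturbations grow by a factor $\e^{(\lambda_u-\lambda_s+o(1))\tau}$ on each passage.

We fix a long-period family and suppress its index. All limits and all terms $o(1)$ refer to $\tau\to\infty$ along the family, unless another limit is indicated. The letters $C$ and $c$ denote positive constants independent of $\tau$.

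\section{Addition of feedback terms}
\label{sec:feed}

\subsection{The characteristic equation}

Let $B$ be a real matrix which commutes with $\gamma$. The system with feedback is
\begin{equation}\label{eq:dde}
\dot x(t)=f(x(t),\nu)+B\sum_{j=1}^m k_j\bigl(\gamma^jx(t-j\tau)-x(t)\bigr),
\end{equation}
with real gains $k=(k_1,\dots,k_m)$. The gains are constant in time, but may differ from one member of the family to another. The feedback vanishes on $x^\star$. If $k_N$ is the only non-zero gain, we recover the original Pyragas feedback with delay $T$ and $K=k_NB$.

Write $A^\star(t)=Df(x^\star(t),\nu)$, so that $A^\star(t+\tau)=\gamma A^\star(t)\gamma^{-1}$. Let $\mathcal T$ be the operator on $C([-m\tau,0],\C^n)$ which advances the linearisation of~\eqref{eq:dde} about $x^\star$ by time $\tau$ and then applies $\gamma^{-1}$. A power of $\mathcal T$ is compact, and we call its non-zero eigenvalues the \emph{multipliers}. Since $\mathcal T^N$ is the monodromy operator, their $N$th powers are the usual Floquet multipliers.

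We call the orbit \emph{stable} if the trivial multiplier $1$ is algebraically simple and all others lie inside the unit circle. It is then locally orbitally asymptotically stable for the nonlinear equation~\eqref{eq:dde}, by~\cite[Chapter~10]{HVL93}. We call it \emph{unstable} if a multiplier lies outside the unit circle.

For $w\in\C$, let $\Phi(t,t';w)$ be the propagator of the ODE
\begin{equation}\label{eq:lin}
\dot y=(A^\star(t)+wB)y ,
\end{equation}
and set
\[
\Psi(w)=\gamma^{-1}\Phi(\tau,0;w),\qquad \Delta(z,w)=\det(I-z\Psi(w)).
\]
Replacing $[0,\tau]$ by another interval of length $\tau$ replaces $\Psi$ by a similar matrix. The characteristic function of~\eqref{eq:dde} is
\begin{equation}\label{eq:D}
D(z)=\Delta(z,p(z)),\qquad p(z)=\sum_{j=1}^mk_j(z^j-1).
\end{equation}

\begin{lemma}\label{lem:char}
The multipliers are the reciprocals of the zeros of $D$. If $z=1$ is a simple zero and there is no other zero in $|z|\le1$, then the orbit is stable.
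\end{lemma}

\begin{proof}
An eigenvector with eigenvalue $1/z$ extends to a solution with $y(t+\tau)=z^{-1}\gamma y(t)$. Any such function satisfies $\gamma^jy(t-j\tau)=z^jy(t)$. It therefore solves the linearised delay equation if and only if it solves~\eqref{eq:lin} with $w=p(z)$. A non-zero solution of this kind exists exactly when $D(z)=0$.

Suppose that $z=1$ is a simple zero, and put $Z(z)=I-z\Psi(p(z))$. Then $\ker Z(1)$ is one-dimensional, so the eigenspace for the multiplier $1$ is spanned by $\phi=\dot x^\star$. A generalised eigenvector would give a solution with $\gamma^{-1}y(t+\tau)=y(t)+\phi(t)$. Then $\gamma^jy(t-j\tau)=y(t)-j\phi(t)$, and so $\dot y=A^\star y-p'(1)B\phi$. By variation of constants,
\[
y(0)+\phi(0)=\Psi(0)y(0)-p'(1)\Psi'(0)\phi(0),
\]
which says that $Z(1)y(0)=Z'(1)\phi(0)$. Hence $Z(z)\bigl(\phi(0)-(z-1)y(0)\bigr)=O((z-1)^2)$ as $z\to1$. This makes the zero of $D=\det Z$ at least double, a contradiction.
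\end{proof}

Let $\Lambda_1,\dots,\Lambda_{n-1}$ be the eigenvalues of $\Psi(0)$ which remain when the trivial one is removed. Two quantities associated with the orbit without feedback will be useful:
\begin{equation}\label{eq:chi}
\chi(z)=\frac{\Delta(z,0)}{1-z}=\prod_i(1-\Lambda_iz),\qquad
a=\tr\Psi'(0)=\tr\int_0^\tau\gamma^{-1}\Phi(\tau,t;0)B\Phi(t,0;0)\,\d t .
\end{equation}

\subsection{Local and global parts of the flow}

We now split $\Psi(w)$ into a passage near the equilibrium and a passage along the connection. For small $w$, let $\lambda_u(w)$ be the eigenvalue of $A+wB$ near $\lambda_u$. For a regular cycle, let $-\lambda_s(w)$ be the eigenvalue near $-\lambda_s$.

\begin{lemma}\label{lem:split}
There is $\rho>0$ such that, for large $\tau$ and $|w|\le\rho$, the matrix $\Psi(w)$ is similar to
\[
G(w)\diag(L(w),S(w)),
\]
where $L$ is a scalar and $S$ is a matrix of order $n-1$. The functions $G$, $L$ and $S$ are holomorphic in $w$ and real for real $w$. The following hold uniformly in $|w|\le\rho$.
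\begin{enumerate}
\item[(a)] $G$ converges to a limit $G^0$. The entry $E(w)=G^0_{11}(w)$ satisfies $E(0)=0$, and $E'(0)$ is a non-zero multiple of $M(B)$.
\item[(b)] $\tau^{-1}\log L(w)\to\lambda_u(w)$.
\item[(c)] For any $\beta<\lambda_s$ we have $\e^{\beta\tau}\|S(w)\|\to0$, after reducing $\rho$ if necessary.
\item[(d)] If the cycle is regular, we may take $S=\diag(s,S')$ with $s$ a scalar, $\tau^{-1}\log s(w)\to-\lambda_s(w)$ and $\|S'\|/|s|\to0$. Moreover $G^0_{12}(0)G^0_{21}(0)\ne0$.
\end{enumerate}
These objects depend continuously on $B$, and the limits are uniform for $B$ in a bounded set.
\end{lemma}

\begin{proof}
We begin with a standard decoupling transformation (compare~\cite{Cop78}). Choose a real basis $e_1,\dots,e_n$ in which $A$ is block diagonal. The blocks are $\lambda_u$ and the rest, or, for a regular cycle, $\lambda_u$, $-\lambda_s$ and the rest. Denote the block diagonal and off-diagonal parts of a matrix by $[\cdot]_d$ and $[\cdot]_o$.

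Let $R(t)$, $t\in\R$, be piecewise continuous with $\|R(t)\|\le\varepsilon$. The substitution $y=H\tilde y$, where $H=I+X$ and $X$ is off-diagonal, takes $\dot y=(A+R)y$ to the block diagonal equation $\dot{\tilde y}=(A+\Omega)\tilde y$ provided that
\begin{equation}\label{eq:ric}
\Omega=[R(I+X)]_d,\qquad \dot X=AX-XA+[R(I+X)]_o-X\Omega .
\end{equation}
The map $X\mapsto AX-XA$ is hyperbolic on off-diagonal matrices, so it has a Green's function bounded by $C\e^{-2c|t|}$. For small $\varepsilon$, the integral form of~\eqref{eq:ric} is a contraction on the ball $\sup\|X\|\le\frac12$. Its fixed point is $O(\varepsilon)$, is holomorphic in any parameter in which $R$ is, and is real if $R$ is real. The contraction estimate also holds with the weight $\e^{-c|t-t'|}$. Hence the fixed points for two functions $R_1$, $R_2$ satisfy
\begin{equation}\label{eq:loc}
\|X_1(t)-X_2(t)\|\le C\sup_{t'}\e^{-c|t-t'|}\|R_1(t')-R_2(t')\| .
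\end{equation}

\emph{Local part.} Let $\mathcal I=[t_0-\tau,-t_0]$. Take $R=A^\star(t)-A+wB$ on $\mathcal I$, and $R=wB$ elsewhere. On $\mathcal I$ the orbit is uniformly close to $q(t)$ for $t\ge-\tau/2$, and to $\gamma^{-1}q(t+\tau)$ for $t\le-\tau/2$. We can therefore fix $t_0$ and $\rho$ so that $\|R\|\le\varepsilon$ for $|w|\le2\rho$ and all large $\tau$. Let $\diag(L,S)$ be the propagator of the decoupled equation across $\mathcal I$.

The constant function $R\equiv wB$ gives a constant $\Omega^\infty$, and $A+\Omega^\infty$ is a block diagonalisation of $A+wB$. As $\tau$ and the distance of $t$ from the ends of $\mathcal I$ both increase, $R(t)-wB$ tends to zero. By~\eqref{eq:loc},
\[
\frac1\tau\int_{\mathcal I}\|\Omega(t)-\Omega^\infty\|\,\d t\to0 .
\]
Integrating the scalar blocks gives the limits of $\tau^{-1}\log L$ and $\tau^{-1}\log s$. Gronwall's inequality for the remaining block gives~(c) and, for small $\rho$, the bound on $S'$.

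\emph{Global part.} Taking $t_0-\tau$ as the initial time, we see that $\Psi$ is similar to $G\diag(L,S)$, where
\[
G=H(t_0-\tau)^{-1}\gamma^{-1}\Phi(t_0,-t_0;w)H(-t_0).
\]
The functions $R(t)$ and $R(t-\tau)$ converge locally uniformly to
\[
R^-(t)=wB+\bigl(Df(q(t),0)-A\bigr)\mathbf 1_{t\le-t_0},\qquad
R^+(t)=wB+\bigl(\gamma^{-1}Df(q(t),0)\gamma-A\bigr)\mathbf 1_{t\ge t_0},
\]
respectively. Let $H^\pm$ be the corresponding transformations. By~\eqref{eq:loc}, $G$ converges to
\[
G^0=H^+(t_0)^{-1}\gamma^{-1}\Phi^0(t_0,-t_0;w)H^-(-t_0),
\]
where $\Phi^0$ is the propagator of
\begin{equation}\label{eq:lim}
\dot y=(Df(q(t),0)+wB)y .
\end{equation}

Let $Y(t,w)$ solve~\eqref{eq:lim} with $Y(-t_0,w)=H^-(-t_0)e_1$. Let $\tilde Y(t,w)$ solve the adjoint equation with $\tilde Y(t_0,w)\tp$ equal to the first row of $H^+(t_0)^{-1}\gamma^{-1}$. Then $E(w)=\tilde Y(t,w)\tp Y(t,w)$ for all $t$. The decoupled equations show that $Y$ decays exponentially as $t\to-\infty$, and $\tilde Y$ as $t\to+\infty$, uniformly in $w$. Thus $Y(\cdot,0)$ and $\tilde Y(\cdot,0)$ are non-zero multiples of $\dot q$ and $\psi$, and $E(0)=0$. Differentiating $\tilde Y(t,0)\tp Y(t,w)$ and $\tilde Y(t,w)\tp Y(t,0)$ with respect to $t$, and integrating, gives
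\begin{align*}
\tilde Y(0,0)\tp Y(0,w)&=w\int_{-\infty}^0\tilde Y(t,0)\tp BY(t,w)\,\d t,\\
\tilde Y(0,w)\tp Y(0,0)&=w\int_0^{\infty}\tilde Y(t,w)\tp BY(t,0)\,\d t .
\end{align*}
Add these, divide by $w$ and let $w\to0$. The result is $E'(0)=\int\tilde Y(t,0)\tp BY(t,0)\,\d t$, which proves~(a).

Finally, the first column of $G^0(0)$ holds the decoupled coordinates of $Y(t_0,0)$, and the first of these is zero. For a regular cycle the second decays at rate $\lambda_s$ as $t\to+\infty$, and the rest decay faster. The condition on $\dot q$ therefore means that $G^0_{21}(0)\ne0$. In the same way, the first row holds the decoupled coordinates of $\tilde Y(-t_0,0)$, and the condition on $\psi$ means that $G^0_{12}(0)\ne0$.

The matrix $B$ enters only through $wB$, which gives the last assertion.
\end{proof}

\subsection{Reduction to a polynomial}

From now on we assume that $M(B)\ne0$. We take $\rho<1$ so small that $E(w)/w\neq0$ and $\Re\lambda_u(w)>0$ for $|w|\le\rho$.

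An ideal feedback would give $D(z)=1-z$, leaving only the trivial multiplier. The next lemma shows that this could be achieved with infinitely many delays, and that the gains needed decrease very rapidly.

\begin{lemma}\label{lem:W}
Let $0<\beta<\lambda_s$, and let $\rho$ be as in Lemma~\ref{lem:split}(c). For large $\tau$, $|z|\le\e^{\beta\tau}$ and $|w|\le\rho$,
\begin{equation}\label{eq:fac}
\Delta(z,w)=1-z-z\,L(w)\,U(z,w)\,\bigl(w-W(z)\bigr),
\end{equation}
where $U$ and $W$ are holomorphic and $U(z,w)\to E(w)/w$ uniformly. The function $W(z)=\sum_{j\ge0}W_jz^j$ has real coefficients, does not depend on $\beta$, and satisfies
\begin{equation}\label{eq:Wj}
W(1)=0,\qquad |W_j|\le\e^{-j\beta\tau}\quad(j\ge1).
\end{equation}
\end{lemma}

\begin{proof}
The first column of $I-zG\diag(L,S)$ is $e_1-zLGe_1$, and the other columns do not contain $L$. Hence $\Delta=P-zLQ$, where $P$ and $Q$ are the determinants obtained on replacing the first column by $e_1$ and by $Ge_1$. Both are polynomials in the entries of $G$ and $zS$, and they reduce to $1$ and $G_{11}$ when $zS=0$. Thus
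\begin{equation}\label{eq:F}
\Delta=1-z-zLF,\qquad F(z,w)=Q-\frac1L\Bigl(1+\frac{P-1}{z}\Bigr),
\end{equation}
and $F$ is a polynomial in $z$. On the stated domain $zS\to0$ and $|L|\to\infty$, so $F(z,w)\to E(w)$ uniformly.

By Rouch\'e's theorem $F(z,\cdot)$ has exactly one zero $W(z)$ in $|w|\le\rho$. It is simple, and so is holomorphic in $z$, and it tends to zero uniformly. By uniqueness it is real for real $z$ and independent of $\beta$. Uniqueness also gives $W(1)=0$, because $\Delta(1,0)=0$. Cauchy's inequality on $|z|=\e^{\beta\tau}$ gives the bound on $W_j$. The quotient $U=F/(w-W)$ converges to $E(w)/w$ on $|w|=\rho$, and hence in the whole disc by the maximum principle.
\end{proof}

Comparing the coefficients of $z$ in~\eqref{eq:fac}, we find
\begin{equation}\label{eq:trace}
\tr\Psi(w)=1+V(w)(w-W_0),\qquad V(w)=L(w)U(0,w).
\end{equation}
Lemma~\ref{lem:split}(b) and Cauchy's inequality show that $L'/L$ and $V'/V$ are $O(\tau)$ for $|w|\le\rho/2$. Also $W_0=-\sum_{j\ge1}W_j=O(\e^{-\beta\tau})$. Therefore
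\begin{equation}\label{eq:a}
a=V(0)-V'(0)W_0=(1+o(1))L(0)E'(0),\qquad |a|=\e^{(\lambda_u+o(1))\tau}.
\end{equation}
This is the mechanism of the control. The feedback produces a displacement proportional to $M(B)$ along the connection, and the next passage near the equilibrium amplifies it by about $\e^{\lambda_u\tau}$.

Now suppose that $\tau k\to0$. Then $L(p(z))U(z,p(z))=(1+o(1))a$, locally uniformly in $z$. Since $W(1)=0$ we can write $W(z)=\sum_{j\ge1}W_j(z^j-1)$. Put $\sigma_j(z)=1+z+\dots+z^{j-1}$, and $k_j=0$ for $j>m$. Then~\eqref{eq:fac} becomes
\begin{equation}\label{eq:master}
\frac{D(z)}{1-z}=1+(1+o(1))\,az\sum_{j\ge1}(k_j-W_j)\sigma_j(z),
\end{equation}
locally uniformly in $z\in\C$. The first $m$ terms define the polynomial
\begin{equation}\label{eq:dk}
d_k(z)=1+az\sum_{j=1}^m(k_j-W_j)\sigma_j(z).
\end{equation}
The map $k\mapsto d_k$ is an affine bijection from $\R^m$ to the real polynomials of degree at most $m$ with constant term $1$.

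\subsection{Determination of stability boundaries}

\begin{theorem}\label{thm:main}
Suppose that $M(B)\ne0$ and $\delta>1/(m+1)$. Let $d$ be a real polynomial of degree at most $m$ with $d(0)=1$, and choose the gains so that $d_k\to d$. Then
\[
|k|\le\e^{-(\min(\lambda_s,\lambda_u)-o(1))\tau},\qquad
\frac{D(z)}{1-z}\to d(z)\quad\text{locally uniformly in }\C .
\]
For all large $\tau$, the orbit is stable if $d$ has no zero in $|z|\le1$, and unstable if $d$ has a zero in $|z|<1$. For the choice $k_j=W_j$, all non-trivial multipliers tend to zero.
\end{theorem}

\begin{proof}
We have $k_j=W_j+O(1/|a|)$, so the bound on $k$ follows from~\eqref{eq:Wj} and~\eqref{eq:a}. In particular~\eqref{eq:master} applies. Choose $\beta<\lambda_s$ with $(m+1)\beta>\lambda_u$. On compact sets of $z$,
\[
|a|\sum_{j>m}|W_j\sigma_j(z)|\le C\e^{(\lambda_u-(m+1)\beta+o(1))\tau}\to0 .
\]
Hence
\begin{equation}\label{eq:red}
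\frac{D(z)}{1-z}=1+(1+o(1))\bigl(d_k(z)-1+o(1)\bigr),
\end{equation}
which tends to $d(z)$. The conclusions follow from Hurwitz's theorem and Lemma~\ref{lem:char}. The choice $k_j=W_j$ corresponds to $d\equiv1$.
\end{proof}

For one delay and $\delta>1/2$ the boundaries can be written without reference to $W$. Let $\Lambda=\sum_i\Lambda_i=\tr\Psi(0)-1$. By~\eqref{eq:trace} and~\eqref{eq:a}, $\Lambda+aW_0=-V'(0)W_0^2$. Both this quantity and $a(W_0+W_1)$ are at most $\e^{(\lambda_u-2\lambda_s+o(1))\tau}$ in modulus. Thus $aW_1=\Lambda+o(1)$, and
\[
d_k(z)=1-(\Lambda-ak_1+o(1))z .
\]
Up to errors $o(1)$ in the endpoints, the stable window is therefore
\begin{equation}\label{eq:window}
\Lambda-1<ak_1<\Lambda+1 .
\end{equation}
At the left endpoint a multiplier passes through $+1$; this is the kind of boundary detected by the condition of~\cite{HA12}. At the right endpoint a multiplier passes through $-1$.

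We turn to resonant bifurcations, where the multipliers without feedback stay bounded. Here no condition on $\delta$ is needed, so weak radial or transverse contraction does no harm.

\begin{theorem}\label{thm:res}
Suppose that $M(B)\ne0$ and that $\chi$ converges to a polynomial $\chi_0$. If $k_j=\kappa_j/a$ with fixed $\kappa_j$, then
\begin{equation}\label{eq:reslim}
\frac{D(z)}{1-z}\to\chi_0(z)+z\sum_{j=1}^m\kappa_j\sigma_j(z)\quad\text{locally uniformly in }\C .
\end{equation}
Suppose also that the only zero of $\chi_0$ in $|z|\le1$ is a simple zero at $z=1$. Then, for any $j\ge1$ and any sufficiently small $\kappa>0$, feedback with the single delay $j\tau$ and gain $\kappa/a$ makes the orbit stable for all large $\tau$.
\end{theorem}

\begin{proof}
Equation~\eqref{eq:master} with $k=0$ shows that $-az\sum_jW_j\sigma_j(z)\to\chi_0(z)-1$. Substituting this back into~\eqref{eq:master} gives~\eqref{eq:reslim}.

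For the second statement write $\chi_0=(1-z)\chi_1$. Since $\chi_1(0)=1$ and $\chi_1$ has no zero in $[0,1]$, we have $\chi_1(1)>0$. For small $\kappa$, the polynomial $\chi_0+\kappa z\sigma_j$ has a zero at $z=1+j\kappa/\chi_1(1)+O(\kappa^2)$, and all its other zeros lie outside the closed unit disc. For $\kappa>0$ it thus has no zero in that disc, and Lemma~\ref{lem:char} applies for large $\tau$.
\end{proof}

\section{Limits of the method}
\label{sec:lim}

\subsection{Necessary conditions on the gains}

We next ask whether larger gains could do better. Let $\Sigma$ be the set of $w\in\C$ for which either $A+wB$ has an eigenvalue on the imaginary axis, or~\eqref{eq:lim} has a non-zero bounded solution.

\begin{defn}
A compact set $\mathcal K\subset\R^m$ of gains is \emph{admissible} if at least one of the following holds:
\begin{enumerate}
\item[(i)] $\det\bigl(A-(k_1+\dots+k_m)B\bigr)\ne0$ for all $k\in\mathcal K$;
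\item[(ii)] $\Sigma$ has empty interior.
\end{enumerate}
\end{defn}

Condition~(i) excludes at most $n$ hyperplanes, none of which contains the origin. Under condition~(ii) every compact set is admissible.

\begin{lemma}\label{lem:nec}
Suppose that $M(B)\ne0$, that the gains lie in a fixed admissible set, and that no member of the family is unstable for~\eqref{eq:dde}. Then
\begin{equation}\label{eq:nec}
|k_1-W_1|+\dots+|k_m-W_m|+|W_{m+1}|\le\e^{-(\lambda_u-o(1))\tau}.
\end{equation}
\end{lemma}

\begin{proof}
The function $D$ has no zero in $|z|<1$. It satisfies $D(0)=1$, and $|D|\le\e^{C\tau}$ in that disc. So $D=\e^{\tau g}$, where $g$ is holomorphic and real on the real axis, $g(0)=0$ and $\Re g\le C$. The Borel--Carath\'eodory inequality gives
\begin{equation}\label{eq:BC}
|g(z)|\le\frac{2C|z|}{1-|z|}.
\end{equation}

We first show that $k\to0$. If not, we can pass to a subsequence along which $k\to k^0\ne0$ and, by~\eqref{eq:BC}, $g\to g^0$ locally uniformly. The limit $p^0$ of $p$ is a non-constant polynomial with $p^0(1)=0$. Hence the unit disc contains a small disc, centred on the real axis near $1$, on which $0<|p^0|<\rho/2$. There the last term of~\eqref{eq:fac} dominates, and so $\Re g^0=\Re\lambda_u(p^0)$. Both functions are real on the real axis, so $g^0=\lambda_u(p^0)$ on the small disc. By the identity theorem,
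\[
\det\bigl(A+p^0(z)B-g^0(z)I\bigr)=0\qquad\text{for all }|z|<1 .
\]
At $z=0$ this contradicts~(i).

To contradict~(ii), note that $g^0$ is not constant and vanishes at $0$. Thus $\Re g^0<0$ on a non-empty open set $O$. Fix $z\in O$. Then $D(z)\to0$, so $\Psi(p(z))$ has an eigenvalue $\omega\to1/z$. Let $y$ be a corresponding solution of~\eqref{eq:lin}, with $y(t+\tau)=\omega\gamma y(t)$. Scale it so that the maximum of $|y|$ on $|t|\le\tau/2$ is $1$, attained at $t_*$. Then $|y|\le C$ on $|t|\le3\tau/2$.

Put $w=p^0(z)$. If $t_*$ has a bounded subsequence, then a subsequence of $y$ converges locally uniformly to a non-zero bounded solution of~\eqref{eq:lim}. Otherwise a subsequence of $y(t_*+\cdot)$, or of $\gamma^{-1}y(t_*+\cdot)$, converges to a non-zero bounded solution of $\dot y=(A+wB)y$. In either case $w\in\Sigma$. So $\Sigma$ contains the open set $p^0(O)$, which contradicts~(ii). This proves that $k\to0$.

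On the circle $|z|=1/\tau$, the function $D$ is bounded by~\eqref{eq:BC}, and $p\to0$. By~\eqref{eq:fac},
\[
|p(z)-W(z)|=\frac{|1-z-D(z)|}{|zL(p(z))U(z,p(z))|}\le\e^{-(\lambda_u-o(1))\tau}
\]
on this circle. The coefficient of $z^j$ in $p-W$ is $k_j-W_j$ for $1\le j\le m$, and $-W_{m+1}$ for $j=m+1$. Cauchy's inequality loses only a factor $\tau^j$, and~\eqref{eq:nec} follows.
\end{proof}

In particular, no fixed non-zero admissible gain stabilises the whole family. The gains are forced to be exponentially small.

\subsection{The threshold for the saddle index}

To use~\eqref{eq:nec} we need a lower bound for $W_{m+1}$. This comes from an exact formula.

\begin{lemma}\label{lem:lag}
Suppose that the cycle is regular and $M(B)\ne0$. For small $\rho$ there is a holomorphic function $h$ on $|w|\le\rho$, real for real $w$, such that $h(w)/\tau\to-\lambda_s(w)$ uniformly and, for a fixed choice of sign,
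\begin{equation}\label{eq:lag}
W_j=\frac{(\pm1)^j}{j!}\,\frac{\d^{j-1}}{\d w^{j-1}}\e^{jh(w)}\Big|_{w=W_0}\qquad(j\ge1).
\end{equation}
\end{lemma}

\begin{proof}
Put $z=\zeta/s(w)$ in~\eqref{eq:F}, with $|\zeta|\le1$. By Lemma~\ref{lem:split}(d), $zS\to\diag(\zeta,0)$. Evaluating the determinant $Q$ in this limit gives
\[
F\bigl(\zeta/s(w),w\bigr)\to E(w)+\zeta E_1(w),\qquad E_1=G^0_{12}G^0_{21}-G^0_{11}G^0_{22},
\]
uniformly. We have $E_1(0)\ne0$, so we can reduce $\rho$ until $|E|<|E_1|/2$. By Rouch\'e's theorem the left-hand side then has exactly one zero $\zeta(w)$ in the unit disc. It is holomorphic, real for real $w$, and tends to $-E/E_1$.

Now $\zeta(W_0)=0$, and $\zeta(w)/(w-W_0)$ converges uniformly to $-E(w)/(wE_1(w))$, which has no zeros. We can therefore write
\[
\zeta(w)/s(w)=\pm(w-W_0)\e^{-h(w)},\qquad h=\log s+O(1).
\]
For $z$ near zero, $zs(W(z))$ lies in the unit disc and $F(z,W(z))=0$. By uniqueness, $zs(W(z))=\zeta(W(z))$, that is,
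\[
W(z)-W_0=\pm z\,\e^{h(W(z))}.
\]
Formula~\eqref{eq:lag} is the Lagrange inversion formula for this equation.
\end{proof}

All derivatives of $h$ at $W_0$ are $O(\tau)$, and $h'(W_0)/\tau\to-\lambda_s'(0)=\ell\tp Bv$. For each fixed $j$, it follows from~\eqref{eq:lag} that
\begin{equation}\label{eq:Wasym}
|W_j|=\frac{\tau^{j-1}}{j!}\,\e^{jh(W_0)}\Bigl(|j\,\ell\tp Bv|^{j-1}+o(1)\Bigr),\qquad h(W_0)=-(\lambda_s+o(1))\tau .
\end{equation}
The case $j=1$ and~\eqref{eq:trace} give $|\Lambda|=\e^{(\lambda_u-\lambda_s+o(1))\tau}$, which is the growth rate quoted in section~\ref{sec:rev}.

\begin{theorem}\label{thm:sharp}
Suppose that $M(B)\ne0$, and let $\mathcal K$ be admissible.
\begin{enumerate}
\item[(a)] Let $\delta>1/(m+1)$. If gains in $\mathcal K$ stabilise the members of the family, then the polynomials $d_k$ are bounded, and none of their limit points has a zero in $|z|<1$.
\item[(b)] Let $\delta<1/(m+1)$, and suppose that the cycle is regular and $\ell\tp Bv\ne0$. Then for all large $\tau$ the orbit is unstable for every $k\in\mathcal K$.
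\end{enumerate}
\end{theorem}

\begin{proof}
(a) Lemma~\ref{lem:nec} gives $\tau k\to0$, so~\eqref{eq:red} holds. Suppose that the norm of $d_k-1$ tends to infinity along a subsequence, and divide~\eqref{eq:red} by this norm. A further subsequence converges to a non-zero polynomial which vanishes at $z=0$. By Hurwitz's theorem $D$ then has a zero near $0$, a contradiction. So $d_k$ is bounded, and the rest follows from Theorem~\ref{thm:main}.

(b) Otherwise Lemma~\ref{lem:nec} applies to a subsequence, and $|W_{m+1}|\le\e^{-(\lambda_u-o(1))\tau}$. But~\eqref{eq:Wasym} gives $|W_{m+1}|=\e^{-((m+1)\lambda_s+o(1))\tau}$, and $(m+1)\lambda_s<\lambda_u$.
\end{proof}

Together, Theorems~\ref{thm:main} and~\ref{thm:sharp} identify the admissible stabilising gains. In the coordinates $d_k$ they form, asymptotically, the set of polynomials with no zeros in the unit disc.

\subsection{Choice of the gain matrix}

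The obstruction in Theorem~\ref{thm:sharp}(b) arises because the feedback moves the leading stable eigenvalue. If we are free to choose $B$, we can suppress this effect to high order.

\begin{theorem}\label{thm:matrix}
Consider a regular homoclinic orbit in $\R^n$, so that $\gamma=I$ and $\tau=T$. Suppose that $M$ is not identically zero and that $\delta>1/(n+2)$. Then for all large $T$ there is a real constant matrix $K$, with $\|K\|\le\e^{-(\lambda_s-o(1))T}$, such that the orbit is stable for
\[
\dot x(t)=f(x(t),\nu)+K\bigl(x(t-T)-x(t)\bigr).
\]
Moreover, all non-trivial multipliers tend to zero.
\end{theorem}

\begin{proof}
Let $\mathcal B_1=\{B:\ell\tp B=0\}$ and $\mathcal B_2=\{B:Bv=0\}$. For any $B$, put $B'=B-(\ell\tp Bv)I$. Then $(I-v\ell\tp)B'\in\mathcal B_1$ and $v\ell\tp B'\in\mathcal B_2$. So $\mathcal B_1$, $\mathcal B_2$ and $I$ span all matrices. Since $M(I)=0$, the functional $M$ is not identically zero on at least one of the two spaces. We treat $\mathcal B_1$. For $\mathcal B_2$, the same eigenvalue calculation is applied to the transposed matrices.

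If $B_0\in\mathcal B_1$, then $-\lambda_s$ is an eigenvalue of $A+wB_0$ for all $w$, with left eigenvector $\ell$. The right eigenvector with $\ell\tp v(w)=1$ is
\[
v(w)=\sum_{j\ge0}w^j\Gamma^jv,\qquad \Gamma=-\bigl((A+\lambda_sI)|_{\ker\ell\tp}\bigr)^{-1}B_0 .
\]
As $B_0$ ranges over $\mathcal B_1$, the matrix $\Gamma$ ranges over all linear maps $\R^n\to\ker\ell\tp$. For one such map, $\Gamma v,\dots,\Gamma^{n-1}v$ is a basis of $\ker\ell\tp$. Hence $v,\Gamma v,\dots,\Gamma^{n-1}v$ are linearly independent for an open dense set of $B_0$. Fix $B_0$ in this set with $M(B_0)\ne0$.

Now take $B=B_0+v\theta\tp$, with $\theta\in\R^n$ small. First-order perturbation theory gives
\[
-\lambda_s(w)=-\lambda_s+w\,\theta\tp v(w)+O(|\theta|^2).
\]
The map $\Theta(\theta)=-\bigl(\lambda_s'(0),\dots,\lambda_s^{(n)}(0)\bigr)$ therefore vanishes at $\theta=0$ and has invertible derivative there. Choose a closed ball about $\theta=0$ on which $\Theta$ is a diffeomorphism and $M(B)\ne0$.

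By the last assertion of Lemma~\ref{lem:split}, the constructions of Lemmas~\ref{lem:W} and~\ref{lem:lag} are continuous in $\theta$, and their estimates are uniform on this ball. So the continuous maps
\[
\theta\mapsto T^{-1}\bigl(h'(W_0),\dots,h^{(n)}(W_0)\bigr)
\]
converge uniformly to $\Theta$. By invariance of the Brouwer degree, they have a zero in the ball for all large $T$.

At this zero, $\e^{jh(w)}=\e^{jh(W_0)}+O((w-W_0)^{n+1})$ as $w\to W_0$. Formula~\eqref{eq:lag} then gives $W_2=\dots=W_{n+1}=0$. Take $m=1$ and $k_1=W_1$, that is, $K=W_1B$. Only the terms with $j\ge n+2$ survive in~\eqref{eq:master}. Their contribution is at most $\e^{(\lambda_u-(n+2)\lambda_s+o(1))T}$, which tends to zero. Thus $D(z)/(1-z)\to1$ locally uniformly, and the result follows from Lemma~\ref{lem:char} and~\eqref{eq:Wj}.
\end{proof}

\section{Examples}
\label{sec:ex}

\subsection{The Guckenheimer--Holmes cycle}

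The system studied in~\cite{Pos08} is
\begin{equation}\label{eq:GH}
\dot x_i=x_ir_i(x),\qquad r_i=1-|x|^2-\mu x_{i+1}^2+\lambda x_{i-1}^2+\alpha x_{i+1}^2x_{i-1}^2,
\end{equation}
with indices taken modulo $3$ and $\lambda>0$. Here $\gamma(x_1,x_2,x_3)=(x_3,x_1,x_2)$, $\xi=(1,0,0)$, $T=3\tau$ and $\nu=\mu-\lambda$. The eigenvalues at $\xi$ are $\lambda$, $-\mu$ and $-2$. For $\alpha>0$ the resonant bifurcation at $\nu=0$ is subcritical, and produces the unstable orbits considered in~\cite{Pos08}. We take $B=\gamma$.

\begin{corollary}\label{cor:GH}
Take any $\lambda>0$, any $\alpha$, and any long-period family of~\eqref{eq:GH} with $\mu\to\lambda$. Then $|a|=\e^{-o(T)+\lambda T/3}$, and the following hold for fixed $\kappa$ and all large $T$.
\begin{enumerate}
\item[(a)] With the Pyragas feedback $(\kappa/a)\,\gamma\bigl(x(t-T)-x(t)\bigr)$, the orbit is stable if $0<\kappa<\frac12$.
\item[(b)] With the feedback $(\kappa/a)\,\gamma\bigl(\gamma x(t-T/3)-x(t)\bigr)$, the orbit is stable if $0<\kappa<2$.
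\end{enumerate}
In each case the orbit is unstable if $\kappa$ lies outside the closure of the stated interval.
\end{corollary}

\begin{proof}
At $\nu=0$ the connection lies on the unit circle in the plane $x_3=0$, and satisfies $\dot q_1=-\lambda q_1q_2^2$ and $\dot q_2=\lambda q_1^2q_2$. Along it, the third row of $Df$ is $(0,0,\lambda q_2^2-\lambda q_1^2+\alpha q_1^2q_2^2)$. Hence
\[
\psi=\bigl(0,\,0,\,q_1q_2\e^{-\alpha q_2^2/2\lambda}\bigr),\qquad
M(\gamma)=\int_{-\infty}^\infty\psi_3\dot q_2\,\d t=\int_0^1u\sqrt{1-u^2}\,\e^{-\alpha u^2/2\lambda}\,\d u>0 .
\]
The size of $a$ now follows from~\eqref{eq:a}.

Next we find the limit of $\chi$. The coordinate planes are invariant, so by symmetry $x^\star$ lies in the open positive octant. In the variables $\eta_i=y_i/x_i^\star$, the variational equation is $\dot\eta=\mathcal A(x^\star)\eta$, where $\mathcal A_{ij}=x_j\partial_jr_i$. The $j$th column of $\mathcal A$ is $O(x_j^2)$. At $\xi$ and at $\gamma\xi$ the matrix $\mathcal A$ has rank one and trace $-2$, so its exponential is bounded in forward time.

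By the usual estimate for a passage near a hyperbolic equilibrium, $x^\star(t)$ is within $C\e^{-c|t|}$ of $\xi$ on $[-\tau/2,0]$, and of $\gamma\xi$ on $[0,\tau/2]$. By Gronwall's inequality, the forward propagators for $\eta$ on $[-\tau/2,\tau/2]$ are uniformly bounded. Let $\hat\Psi$ be the propagator across this whole interval, followed by $\gamma^{-1}$. It is similar to $\Psi(0)$, and its determinant is $O(\e^{-2\tau})$.

Let $\hat\Psi^0$ be any limit point of $\hat\Psi$, and let $e_i$ now denote the coordinate vectors. By dominated convergence, $\int_{-\tau/2}^{\tau/2}(x_3^\star)^2\,\d t\to0$. The constant vector $e_3$ thus solves the equation for $\eta$ up to an error which is small in $L^1$, and so $\hat\Psi^0e_3=\gamma^{-1}e_3=e_2$. The solution $\dot x^\star$ corresponds to $\eta=r(x^\star)$, which tends to $\lambda(e_2-e_3)$ at $t=-\tau/2$. So $\hat\Psi^0$ fixes $e_2-e_3$. Consequently it has a double eigenvalue $1$ on the span of $e_2$ and $e_3$, and its third eigenvalue is $0$. This shows that $\chi\to1-z$.

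We can now apply~\eqref{eq:reslim}. In case~(b) the limit is $1-z+\kappa z$, with limiting multiplier $1-\kappa$. In case~(a) it is $1-z+\kappa z(1+z+z^2)$, and the limiting multipliers are the roots of
\[
\omega^3+(\kappa-1)\omega^2+\kappa\omega+\kappa=0 .
\]
The Schur--Cohn conditions for all roots to lie inside the unit circle are
\[
3\kappa>0,\qquad 2-\kappa>0,\qquad 1-\kappa^2>|2\kappa-\kappa^2| ,
\]
and these reduce to $0<\kappa<\frac12$. Outside $[0,\frac12]$ even the non-strict inequalities fail, so a root lies outside the unit circle.
\end{proof}

The feedback in~(a) simply adds a multiple of $x_{i-1}(t-T)-x_{i-1}(t)$ to the $i$th equation. Unlike the feedback of~\cite{Pos08}, it is not singular on the coordinate planes.

\subsection{Homoclinic orbits}

In the plane, the non-degeneracy conditions for stabilisation can always be met. Every homoclinic orbit to a hyperbolic saddle is regular. If $J$ is the rotation through a right angle, then
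\[
\psi(t)=\exp\Bigl(-\int_0^t\operatorname{div}f(q(t'),0)\,\d t'\Bigr)J\dot q(t),
\]
so the integrand of $M(J)$ is positive. Theorems~\ref{thm:main} and~\ref{thm:matrix} give the following.

\begin{corollary}
The repelling limit cycles born from a planar homoclinic orbit with $\delta<1$ can be stabilised, for all sufficiently long periods, by the original Pyragas feedback if $\delta>1/4$. If $\delta>1/2$, the gain matrix can be taken to be a multiple of $J$. For any $\delta>0$, they can be stabilised by~\eqref{eq:dde} with $B=J$ and $m=\lfloor1/\delta\rfloor$.
\end{corollary}

In higher dimensions, Theorem~\ref{thm:main} applies also to saddle-foci with a one-dimensional unstable manifold, since it does not require regularity.

The thresholds lie in a range that occurs in familiar systems. For the Lorenz equations with the classical parameters $10$ and $8/3$, there is a homoclinic orbit at $r\approx13.926$~\cite{Spa82}. There $\lambda_s=8/3$ and $\lambda_u=(\sqrt{81+40r}-11)/2\approx7.13$, so $\delta\approx0.37$. Subject to the non-degeneracy conditions, which we have not verified for this system, one delay with a prescribed $B$ fails near the bifurcation. Two delays succeed, as does one delay with a tuned matrix.

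\section{Discussion}
\label{sec:disc}

For the orbits considered here, neither a long period nor a large multiplier prevents time-delayed feedback from working. The passage near the saddle which makes the orbit unstable also amplifies the feedback, and it does so by a larger factor. What limits the method is the saddle index, because each additional delay reduces the uncancelled part of the characteristic function by a factor of about $\e^{-\lambda_s\tau}$.

The comparison between resonant and homoclinic bifurcations raised in~\cite{Pos08} can now be made precise. In both cases the gain must be exponentially small. At a resonance, the width of the stable window is comparable with the gain itself. At a homoclinic bifurcation with $1/2<\delta<1$, its relative width is about $2/|\Lambda|$ by~\eqref{eq:window}, so the gain has to be set with increasing accuracy. Our stability results are local and assume that the delay is exact. We have not estimated the basin of attraction, and we expect it to shrink rapidly as the period grows.

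Several cases remain open. We have not treated the borderline $\delta=1/(m+1)$, or gains which grow without bound. We do not claim that the threshold $1/(n+2)$ in Theorem~\ref{thm:matrix} is optimal, since the proof tunes only $n+1$ of the $n^2$ entries of $K$. Finally, saddles with several unstable directions, and cycles whose equilibria are not related by symmetry, fall outside Lemma~\ref{lem:split} and would need a different reduction.

\end{document}
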